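\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Rng}{Rng}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\otp}{otp}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\res}{\upharpoonright}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title[On the Limit of the Woodin Construction]{On the Limit of the Woodin
Construction without the Additional Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

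\begin{abstract}
Assume GCH. Y.~Ben Shalom showed that in Woodin's construction of a measurable
cardinal $\kappa$ with $2^{\kappa}=\lambda$, the Easton iteration of Cohen
forcings suffices by itself when $\lambda<\kappa^{+\kappa}$. M.~Gitik and
O.~Keshet reached larger $\lambda$ by assuming square sequences. We show that
some such assumption is necessary, so that the bound $\kappa^{+\kappa}$ is
optimal. From two supercompact cardinals we build a model of GCH in which
$\kappa$ is strong, and the iteration destroys the measurability of $\kappa$
for every $\lambda\geq\kappa^{+\kappa}$. We also give a short proof of the
positive result, in which square is weakened to approachability at points of
cofinality $\kappa^{+}$.
\end{abstract}

\maketitle

\section{Introduction}

The starting point is a theorem of H.~Woodin (see \cite{Cummings}):

\begin{thm}
Assume GCH. Suppose that $\kappa$ is the critical point of a definable
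elementary embedding $j:V\to M$, where $M$ is closed under $\kappa$-sequences
and computes $\kappa^{++}$ correctly. Then $\kappa$ is measurable and
$2^{\kappa}=\kappa^{++}$ in some generic extension with the same cofinalities.
\end{thm}

Let $F$ be a function on $\kappa+1$ whose values are cardinals, with
$F(\alpha)\geq\alpha$ and $F''\kappa\subseteq\kappa$. Denote by $\bP^{F}$ the
Easton support iteration of length $\kappa+1$ which uses
$\Add(\alpha,F(\alpha))$ at the inaccessible $\alpha\leq\kappa$ closed under
$F$. Under GCH it is countably closed, $\kappa^{+}$-c.c.\ and cofinality
preserving. Woodin forces with $\bP^{F}$ for $F(\alpha)=\alpha^{++}$, and
then forces once more, at $\kappa^{+}$, to obtain a generic filter over the
target model.

Ben Shalom \cite{BenShalom} proved that this second step can be omitted. His
theorem covers $F(\alpha)=\alpha^{+\gamma}$ for every successor
$\gamma<\kappa$, provided that $\kappa_{M}^{+\gamma}=\kappa^{+\gamma}$. This
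accounts for all possible values of $2^{\kappa}$ below $\kappa^{+\kappa}$.
Recently Gitik and Keshet \cite{GK} treated arbitrary $\gamma$ which are
successors or have cofinality above $\kappa$. They assume a square sequence
for each limit $\eta\leq\gamma$ of cofinality $\kappa$. The first case in
which this assumption is used is $\gamma=\kappa+1$, that is,
$F(\alpha)=\alpha^{+\alpha+1}$.

In Section~\ref{sec:pos} we weaken their assumption. Say that a singular
cardinal $\mu>\kappa$ is \emph{$\kappa^{+}$-approachable} if
$\{\delta<\mu^{+}\mid\cof(\delta)=\kappa^{+}\}$ belongs to Shelah's ideal
$I[\mu^{+}]$.

\begin{thm}\label{thm:pos}
Assume GCH, and let $\lambda=F(\kappa)$ have cofinality above $\kappa$. Let
$j:V\to M$ be a definable elementary embedding with critical point $\kappa$,
${}^{\kappa}M\subseteq M$ and $j(F)(\kappa)\geq\lambda$. Suppose that every
singular $\mu<\lambda$ of cofinality $\kappa$ is $\kappa^{+}$-approachable.
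Then the embedding given by the $(\kappa,\lambda)$-extender derived from $j$
has a lift which is definable in $V^{\bP^{F}}$. In particular $\kappa$ is
measurable and $2^{\kappa}=\lambda$ there.
\end{thm}

\begin{rem}
For $\lambda<\kappa^{+\kappa}$ the last hypothesis is empty, and we recover
the theorem of \cite{BenShalom}. In general it follows from the weak squares
$\square_{\mu}^{*}$. Unlike $\square_{\mu}$, weak square at a cardinal of
cofinality $\kappa$ is compatible with the supercompactness of $\kappa$
\cite{CFM}.
\end{rem}

It is natural to ask whether the combinatorial hypothesis can be dropped,
perhaps at the price of choosing another embedding. Our main result, proved in
Section~\ref{sec:neg}, is that it cannot:

\begin{thm}\label{thm:neg}
Assume GCH and let $\kappa<\chi$ be supercompact. There is a generic extension
$V$ in which GCH holds, $\kappa$ is strong, and the following is true. Let
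$V^{*}$ be an extension of $V$ by a $\kappa^{+}$-c.c.\ forcing which preserves
cofinalities and adds no $\omega$-sequences of ordinals. If
$2^{\kappa}\geq\kappa^{+\kappa}$ in $V^{*}$, then $\kappa$ is not measurable in
$V^{*}$.
\end{thm}

A strong cardinal has embeddings whose targets are closed under
$\kappa$-sequences and contain any prescribed $V_{\nu}$. Hence:

\begin{cor}
Relative to two supercompact cardinals, it is consistent that the hypotheses
of Ben Shalom's theorem hold with $\gamma=\kappa+1$, while every $\bP^{F}$
with $F(\kappa)\geq\kappa^{+\kappa}$ destroys the measurability of $\kappa$.
This includes the iteration of $\Add(\alpha,\alpha^{+\alpha+1})$.
\end{cor}

\section{Preliminaries}

We write $q\leq p$ when $q$ is the stronger condition. Pairs of ordinals are
coded by G\"odel's pairing function. The standard facts on lifting embeddings
and on Easton iterations are taken from \cite{Cummings}. In this section and
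the next one we work under the hypotheses of Theorem~\ref{thm:pos}.

\subsection{Passing to an Extender}

\begin{lem}
We may assume that
$M=\{j(f)(a)\mid f:\kappa\to V,\ a<\lambda\}$ and $|j(F)(\kappa)|=\lambda$.
\end{lem}

\begin{proof}
The class $N$ of all such $j(f)(a)$ is an elementary submodel of $M$ which
includes $\lambda\cup\Rng(j)$. Its transitive collapse is the ultrapower by
the derived extender. By GCH there is $\psi:\kappa\to V_{\kappa}$ with
$\psi''\rho=H_{\rho}$ for all infinite cardinals $\rho<\kappa$. Since
$\cof(\lambda)>\kappa$, we have
${}^{\kappa}\lambda\subseteq H_{\lambda}^{M}=j(\psi)''\lambda\subseteq N$.
A sequence $\langle j(f_{i})(a_{i})\mid i<\kappa\rangle$ is definable from
$j(\vec f\,)$ and $\vec a$, so $N$ is closed under $\kappa$-sequences. After
the collapse we still have $j(F)(\kappa)\geq\lambda$, and
$|j(\kappa)|\leq2^{\kappa}\cdot\lambda=\lambda$.
\end{proof}

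Call $Z\in M$ \emph{small} if $M\models|Z|\leq j(\kappa)$.

\begin{lem}\label{lem:small}
Every small $Z\subseteq j(X)$ is included in $j(A)$ for some
$A\in[X]^{\leq\kappa}$.
\end{lem}

\begin{proof}
Write $Z=j(f)(a)$ with $f:\kappa\to[X]^{\leq\kappa}$ and take
$A=\bigcup\Rng(f)$.
\end{proof}

\subsection{The Forcing below $j(\kappa)$}

Write $\bP^{F}=\bP_{\kappa}*\Add(\kappa,\lambda)$. Let $G*g$ be generic, and
view $g$ as a function $\lambda\times\kappa\to2$. Rearrange the columns of $g$
by a bijection in $V$ between $\lambda$ and $j(F)(\kappa)$, and call the result
$g'$. Then $G*g'$ is $V$-generic for the $\kappa^{+}$-c.c.\ forcing
$j(\bP_{\kappa})_{\kappa+1}$. So $M[G*g']$ is closed under $\kappa$-sequences
in $V[G*g]$.

The remainder of $j(\bP_{\kappa}*\Add(\kappa,\kappa))$ is
$\lambda^{+}$-closed in $M[G*g']$, and so $\kappa^{+}$-closed in $V[G*g]$.
Each of its dense open subsets has a name $j(f)(a)$ with
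$f:\kappa\to H_{\kappa^{+}}$ and $a<\lambda$. The dense open sets that come
from one $f$ have dense intersection, and there are $\kappa^{+}$ functions
$f$. A descending sequence of length $\kappa^{+}$ therefore generates a generic
filter $H*g^{*}\in V[G*g]$. Put $M^{*}=M[G*g'*H]$. We get a lift
$j:V[G]\to M^{*}$ and a function $g^{*}:j(\kappa)\times j(\kappa)\to2$ which is
Cohen generic over $M^{*}$. The model $M^{*}$ is closed under
$\kappa$-sequences in $V[G*g]$.

\subsection{From a Coding to a Generic Filter}

\begin{defn}
A \emph{coding} of a set $X\in M$ is a one to one function
$\pi:X\to j(\kappa)$ in $V$ such that $\pi\res Z\in M$ for every small
$Z\subseteq X$.
\end{defn}

The next lemma is Ben Shalom's reduction \cite{BenShalom}, followed by
Woodin's alteration of the generic.

\begin{lem}\label{lem:lift}
If $j(\lambda)$ has a coding, then $j$ lifts definably to $V[G*g]$.
\end{lem}

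\begin{proof}
Let $\pi$ be a coding and put $h_{0}(x,\eta)=g^{*}(\pi(x),\eta)$. Obtain $h$
from $h_{0}$ by resetting $h(j(\alpha),\eta)=g(\alpha,\eta)$ for
$\alpha<\lambda$ and $\eta<\kappa$. Take a maximal antichain of
$\Add(j(\kappa),j(\lambda))$ in $M^{*}$. By the chain conditions and
Lemma~\ref{lem:small}, all the columns it mentions lie in $j(A)$ for some
$A\in[\lambda]^{\leq\kappa}\cap V$. The restriction of $h_{0}$ to
$j(A)\times j(\kappa)$ is generic over $M^{*}$, because $\pi\res j(A)\in M$.
The restriction of $h$ differs from it on a set of size at most $\kappa$. This
set is in $M^{*}$, so the restriction of $h$ is generic too, and it meets the
antichain. Thus $h$ is generic over $M^{*}$. It extends $j(p)$ for every
condition $p\subseteq g$, so $j$ lifts.
\end{proof}

\section{$\Add(\kappa,\lambda)$ with Approachability}\label{sec:pos}

\subsection{Building Codings}

\begin{lem}\label{lem:glue}
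Let $X\in M$ be the union of a $\subseteq$-increasing sequence
$\langle Q_{\alpha}\mid\alpha<\tau\rangle$, where $\tau\leq\lambda$ and each
$Q_{\alpha}\in M$ has a coding. Suppose that for every small $Z\subseteq X$ and
every $\delta\leq\tau$ of cofinality $\kappa^{+}$, the sequence
$\langle Z\cap Q_{\alpha}\mid\alpha<\delta\rangle$ is eventually constant. Then
$X$ has a coding.
\end{lem}

\begin{proof}
Fix codings $\pi_{\alpha}$ of $Q_{\alpha}$. Let $\alpha(x)$ be the least
$\alpha$ with $x\in Q_{\alpha}$, and put
$\pi(x)=\langle\alpha(x),\pi_{\alpha(x)}(x)\rangle<j(\kappa)$. This function is
one to one. If $Z$ is small, then $\{\alpha(x)\mid x\in Z\}$ has size at most
$\kappa$, since otherwise the supremum of its first $\kappa^{+}$ elements would
violate the hypothesis. So $\pi\res Z$ is computed from at most $\kappa$ pairs
$(\alpha,\pi_{\alpha}\res(Z\cap Q_{\alpha}))$, and the set of these pairs is in
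$M$.
\end{proof}

\subsection{Main Lemma}

\begin{lem}\label{lem:mainpos}
For every cardinal $\mu\leq\lambda$, the set $j(\mu)$ has a coding.
\end{lem}

\begin{proof}
We use induction on $\mu$. For $\mu\leq\kappa$ take the identity. Let
$\mu>\kappa$. By the induction hypothesis, $j(Y)$ has a coding whenever
$|Y|<\mu$. By Lemma~\ref{lem:small}, the hypothesis of Lemma~\ref{lem:glue} for
$X=j(\mu)$ needs to be checked only for $Z=j(A)$ with
$A\in[\mu]^{\leq\kappa}$.

If $\cof(\mu)\neq\kappa$, then $j(\mu)=\bigcup_{\alpha<\mu}j(\alpha)$. The sets
$j(A)\cap j(\alpha)=j(A\cap\alpha)$ are eventually constant below any ordinal
of cofinality $\kappa^{+}$, so Lemma~\ref{lem:glue} applies.

Suppose that $\cof(\mu)=\kappa$, so that $\mu^{+}\leq\lambda$. Approachability
gives sets $a_{\alpha}\in[\alpha]^{\leq\kappa}$ for $\alpha<\mu^{+}$ and a club
$c\subseteq\mu^{+}$ with the following property. Every $\delta\in c$ of
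cofinality $\kappa^{+}$ has a cofinal subset of order type $\kappa^{+}$ all of
whose proper initial segments are in $\{a_{\gamma}\mid\gamma<\delta\}$.

We build a variant of a Jensen matrix (compare \cite{FM}). Let
$\langle\mu_{\xi}\mid\xi<\kappa\rangle$ be an increasing sequence of cardinals
above $\kappa$ with limit $\mu$, and let
$\langle B_{\alpha}\mid\alpha<\mu^{+}\rangle$ list $[\mu]^{\leq\kappa}$. Write
each $\alpha<\mu^{+}$ as an increasing union $\bigcup_{\xi<\kappa}b_{\alpha,\xi}$
with $a_{\alpha}\subseteq b_{\alpha,0}$ and $|b_{\alpha,\xi}|\leq\mu_{\xi}$.
Define by recursion
\[
Y_{\alpha,\xi}=B_{\alpha}\cup\bigcup_{\beta\in b_{\alpha,\xi}}Y_{\beta,\xi},
\qquad Q_{\alpha}=\bigcup_{\xi<\kappa}j(Y_{\alpha,\xi}).
\]
The sets $Y_{\alpha,\xi}$ increase with $\xi$ and have size at most
$\mu_{\xi}$. Each $Q_{\alpha}$ is in $M$, and it has a coding by
Lemma~\ref{lem:glue} with $\tau=\kappa$. The $Q_{\alpha}$ increase with
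$\alpha$, and their union is $j(\mu)$ by Lemma~\ref{lem:small}.

Let $A\in[\mu]^{\leq\kappa}$. Let $\delta\in c$ have cofinality $\kappa^{+}$,
and let $y\subseteq\delta$ be a cofinal set as above. Since
$|A\times\kappa|\leq\kappa$, there is an initial segment $a_{\gamma}$ of $y$,
with $\gamma<\delta$, such that for all $\xi<\kappa$
\[
A\cap\bigcup_{\alpha\in y}Y_{\alpha,\xi}\subseteq
\bigcup_{\alpha\in a_{\gamma}}Y_{\alpha,\xi}\subseteq Y_{\gamma,\xi}.
\]
So $j(A)\cap Q_{\alpha}\subseteq Q_{\gamma}$ for all $\alpha\in y$, and hence
for all $\alpha<\delta$. Now apply Lemma~\ref{lem:glue} to
$\langle Q_{\alpha}\mid\alpha\in c\rangle$.
\end{proof}

Lemmas~\ref{lem:mainpos} and \ref{lem:lift} prove Theorem~\ref{thm:pos}.

\section{$\Add(\kappa,\kappa^{+\kappa+1})$ without Approachability}
\label{sec:neg}

For a set unbounded in $\kappa$, ``almost all'' will mean ``all sufficiently
large''. The relations $<^{*}$ and $=^{*}$ are understood in this sense.

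\begin{defn}\label{def:obs}
Assume GCH, let $\kappa$ be inaccessible, and let $\mu=\kappa^{+\kappa}$. Let
$C\subseteq\kappa$ be a club of uncountable cardinals, let $D$ be the set of
its non-limit points, and let
$\Omega=D\cup\{\theta\in C\mid\cof(\theta)=\omega\}$. Let
$\langle t_{\zeta}\mid\zeta<\kappa^{+}\rangle$ be $<^{*}$-increasing in
$\prod_{\theta\in\Omega}\theta^{+}$. Assume it is continuous, in the sense that
$t_{\sup_{n}\zeta_{n}}=^{*}\sup_{n}t_{\zeta_{n}}$ for increasing
$\langle\zeta_{n}\mid n<\omega\rangle$. We call $(C,\vec t\,)$ an
\emph{obstruction} if:
\begin{enumerate}
\item[(A)] There are sets $E_{\theta}\subseteq\theta^{+}$ for
$\theta\in\Omega$, each nonstationary in every $\delta<\theta^{+}$ of
uncountable cofinality, such that
\[
E=\{\zeta<\kappa^{+}\mid\cof(\zeta)=\omega\text{ and }
t_{\zeta}(\theta)\in E_{\theta}\text{ for almost all }\theta\in\Omega\}
\]
is stationary.
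\item[(B)] There is $s\in\prod_{\theta\in\Omega}\theta^{+}$ such that
$\{\theta\in\Omega\mid s(\theta)\leq t_{\zeta}(\theta)\}$ is nonstationary in
$\kappa$ for every $\zeta<\kappa^{+}$.
\item[(C)] There are functions $f_{\alpha}:D\to\mu$ for $\alpha<\mu^{+}$ as
follows. For every $S\subseteq\mu^{+}$ of size $\mu^{+}$ there are one to one
maps $z_{\beta}:\beta^{+}\to\mu$, for $\beta\in D$, such that for every
$\zeta<\kappa^{+}$ some $\alpha\in S$ satisfies
\[
f_{\alpha}(\beta)\in z_{\beta}''[t_{\zeta}(\beta),\beta^{+})
\quad\text{for almost all }\beta\in D.
\]
\end{enumerate}
\end{defn}

Clauses (A) and (B) will force every relevant embedding $j$ to have its
generators bounded below $j(\kappa)$. Clause (C) is a form of Chang's
conjecture, and it will rule out such embeddings once $2^{\kappa}\geq\mu$.

Let $V_{0}$ satisfy GCH, with $\kappa<\chi$ supercompact. We obtain an
obstruction in three steps $V_{0}\subseteq V_{1}\subseteq V_{2}\subseteq V$.

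\subsection{Building a Chang Family}

The first step adapts the known way of getting Chang's conjecture at
$\aleph_{\omega}$ by reflecting and then collapsing. See Levinski, Magidor and
Shelah \cite{LMS}, and especially Hayut \cite{Hayut}.

\begin{lem}\label{lem:chang}
There is a generic extension $V_{1}$ of $V_{0}$ in which GCH holds, $\kappa$ is
supercompact, and for $\mu=\kappa^{+\kappa}$ there are distinct functions
$X_{\alpha}:\kappa\to\mu$, $\alpha<\mu^{+}$, with the following property. Every
$S\subseteq\mu^{+}$ of size $\mu^{+}$ has a subset $I$ of size $\kappa^{+}$
such that $|\bigcup_{\alpha\in I}\Rng(X_{\alpha})|\leq\kappa$.
\end{lem}

\begin{proof}
In $V_{0}$ let $\mu=\chi^{+\kappa}$, and fix distinct
$X_{\alpha}\in\prod_{\xi<\kappa}\chi^{+\xi}$ for $\alpha<\mu^{+}$. We claim that
for some cardinal $\rho\in(\kappa,\chi)$, the cardinal $\nu=\rho^{+\kappa}$
satisfies
\begin{equation}\label{eq:chang}
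\forall S\in[\mu^{+}]^{\mu^{+}}\ \exists I\in[S]^{\nu^{+}}\quad
\Bigl|\bigcup_{\alpha\in I}\Rng(X_{\alpha})\Bigr|\leq\nu.
\end{equation}
If not, choose a counterexample $S_{\rho}$ for each $\rho$, with increasing
enumeration $s_{\rho}$. Put
\[
Y_{\alpha}(\xi)=\langle X_{s_{\rho}(\alpha)}(\xi)\mid
\rho\in(\kappa,\chi)\text{ a cardinal}\rangle .
\]
By GCH the set $\{Y_{\alpha}(\xi)\mid\alpha<\mu^{+},\xi<\kappa\}$ has size at
most $\mu$. Let $k$ witness that $\chi$ is $\mu^{+}$-supercompact. In its
target model $k''\mu^{+}$ has size $\chi^{+\kappa+1}$, while
$\{k(Y)_{\alpha}(\xi)\mid\alpha\in k''\mu^{+},\xi<\kappa\}$ has size at most
$\chi^{+\kappa}$. By elementarity there are a cardinal $\rho\in(\kappa,\chi)$
and $I_{0}\subseteq\mu^{+}$ of size $\rho^{+\kappa+1}$ such that
$\{Y_{\alpha}(\xi)\mid\alpha\in I_{0},\xi<\kappa\}$ has size at most
$\rho^{+\kappa}$. Then $I=s_{\rho}''I_{0}$ contradicts the choice of
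$S_{\rho}$. So fix $\nu$ as in (\ref{eq:chang}).

Let $\mathbb{L}$ be Laver's preparation \cite{Laver}, restricted to collapses
as follows. It is the Easton iteration of length $\kappa$, guided by a Laver
function $\ell$. It acts at an inaccessible $\alpha$ when
$\ell''\alpha\subseteq V_{\alpha}$ and $\ell(\alpha)=(\nu',\chi',\theta')$ is a
triple of cardinals with $\alpha=\cof(\nu')<\nu'<\chi'<\theta'$ and $\chi'$
inaccessible. It then uses the $\alpha$-directed closed forcing
$\Col(\alpha,\nu')\times\Col(\nu'^{+},\chi')$. Let $V_{1}$ be an extension by
\[
\mathbb{L}*(\Col(\kappa,\nu)\times\Col(\nu^{+},\chi)).
\]
The last forcing has the form that $\ell$ anticipates, so Laver's argument
shows that $\kappa$ is supercompact in $V_{1}$.

At each stage the two collapses have sizes $\nu'$ and $\chi'$, and the second
is $\nu'^{+}$-closed. So the stage turns $\nu'^{+}$ and $\chi'^{+}$ into
$\alpha^{+}$ and $\alpha^{++}$, and it preserves GCH. At limits of stages GCH is
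preserved by the usual counting for Easton iterations. In particular $V_{1}$
satisfies GCH, $(\nu^{+})^{V_{0}}$ is its $\kappa^{+}$, and $\mu$ is its
$\kappa^{+\kappa}$. The whole forcing has size less than $\mu$. Hence every
$S\in V_{1}$ of size $\mu^{+}$ has a subset of that size in $V_{0}$, to which
(\ref{eq:chang}) applies.
\end{proof}

\subsection{Building the Club}

We use Radin forcing \cite{Radin}, as presented in \cite[Section 5.1]{Gitik}.
An embedding $J$ with critical point $\kappa$ yields a measure sequence $u$,
where $u(0)=\kappa$ and
$u(\tau)=\{A\subseteq V_{\kappa}\mid u\res\tau\in J(A)\}$ for $\tau>0$. For a
measure sequence $v$, write $\kappa(v)=v(0)$, and let $\cF(v)$ be the
intersection of its measures. Sequences of length one are identified with
inaccessible cardinals.

A condition of $\bR_{w}$, where $\kappa(w)=\kappa$, has the form $x\cat(w,A)$.
Here $A\in\cF(w)$, and the stem $x\in V_{\kappa}$ is a finite increasing
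sequence of similar pairs and of inaccessible cardinals. Each large set lies
above the preceding entry. A condition is extended by shrinking its large sets
and inserting entries taken from them. The extension is \emph{direct} if
nothing is inserted. We need the following standard facts, valid under GCH.
\begin{itemize}
\item $\bR_{w}$ has size $\kappa^{+}$ and preserves cardinals and GCH.
\item Every statement is decided by a direct extension of any given condition
(the Prikry property).
\item $\cF(w)$ is $\kappa$-complete and closed under the diagonal intersections
$\{v\mid\forall\beta<\kappa(v)\ v\in A_{\beta}\}$.
\item Below a condition, the forcing factors as a product at each entry of the
stem.
\item The generic sequence of $v$'s is eventually in every $A\in\cF(w)$. The
ordinals $\kappa(v)$ form a club $C\subseteq\kappa$. Its non-limit points are
the $v$ of length one, and they remain inaccessible.
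\end{itemize}

The preservation of supercompactness in the next lemma is the usual repeat
point argument. We include it because we need the gap in $j(C)$.

\begin{lem}\label{lem:radin}
There are a normal measure $U\in V_{1}$ on $\kappa$ and a Radin extension
$V_{2}$ of $V_{1}$, with club $C$ and set of non-limit points $D$, such that:
\begin{enumerate}
\item For every $\nu=\beth_{\nu}>\kappa$ there is in $V_{2}$ a
$(\kappa,\nu)$-extender embedding $j:V_{2}\to M$ with
$(V_{2})_{\nu}\subseteq M$ and $j(C)\cap(\kappa,\nu)=\emptyset$.
\item Every member of $U$ contains almost all $\beta\in D$.
\item For every $t\in\prod_{\beta\in D}\beta^{+}$ in $V_{2}$ there is
$t'\in\prod_{\beta<\kappa}\beta^{+}$ in $V_{1}$ with $t<^{*}t'\res D$.
\end{enumerate}
\end{lem}

\begin{proof}
Work in $V_{1}$. Let $\theta>\kappa^{++}$ be regular, let $J:V_{1}\to N$
witness that $\kappa$ is $\theta^{+}$-supercompact, and let $u$ be derived from
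$J$. The filters $\cF(u\res\tau)$ decrease with $\tau$, and
$2^{\kappa}=\kappa^{+}$. So there is $\tau\in[2,\kappa^{++})$ such that
$w=u\res\tau$ satisfies $\cF(w)\subseteq u(\tau)$. That is, $w\in J(A)$ for all
$A\in\cF(w)$. There is only a set of possible $w$, so we can fix one that
arises for arbitrarily large $\theta$. Let $R\subseteq\bR_{w}$ be generic, let
$V_{2}=V_{1}[R]$, and let $U$ be the normal measure given by $w(1)$.

(1) Take $\theta>\nu$ and $J$ which give rise to $w$. All subsets of
$P_{\kappa}(\theta)$ in the extension are represented by a fixed family of
$\theta^{+}$ names $\dot X$. For each such $\dot X$ and each $p\in\bR_{w}$
choose, if possible, a set $B'$ such that $p\cat(J(w),B')$ decides
``$J''\theta\in J(\dot X)$''. Let $B$ be the intersection of these sets, of all
$J(A)$ for $A\in\cF(w)$, and of $\{v\mid\kappa(v)>\theta\}$. By the closure of
$N$ we have $B\in\cF(J(w))$. By the Prikry property, for every $\dot X$ there
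are densely many $p$ such that $p\cat(J(w),B)$ decides the statement. By the
choice of $w$ we have $p\cat(J(w),B)\leq J(p)$ for all $p$.

Force over $V_{2}$ with $J(\bR_{w})$ below $(J(w),B)$. Together with $R$ this
gives an $N$-generic filter which includes $J''R$. So $J$ lifts to $V_{2}$, and
$J(C)\cap(\kappa,\theta)=\emptyset$. Consider the normal fine ultrafilter
$\{X\mid J''\theta\in J(X)\}$ on $P_{\kappa}(\theta)^{V_{2}}$. It is definable
from $R$ and the decisions above, so it is in $V_{2}$. It concentrates on the
$y$ with $C\cap(y\cap\kappa,\otp(y))=\emptyset$. The $(\kappa,\nu)$-extender
derived from its ultrapower is as required.

(2) If $X\in U$, then $X$ together with all measure sequences of length greater
than one forms a set in $\cF(w)$.

(3) Let $\dot t$ name $t$, and let $\beta<\kappa$ be inaccessible. By
$\kappa$-completeness there is $B_{\beta}\in\cF(w)$ with the following
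property, for all stems $x\in V_{\beta}$ and all $\gamma<\beta^{+}$. If some
condition $x\cat\beta\cat(w,B)$ decides ``$\dot t(\beta)=\gamma$'', then so does
$x\cat\beta\cat(w,B_{\beta})$. There are at most $\beta$ such stems. So we can
choose $t'(\beta)<\beta^{+}$ above all values forced for $\dot t(\beta)$ by
conditions $x\cat\beta\cat(w,B_{\beta})$.

Let $p\in R$ be a condition whose top large set is included in the diagonal
intersection of the $B_{\beta}$. Suppose that $\beta\in D$ lies above the stem
of $p$, and that $t(\beta)=\gamma$. Some $q=x\cat\beta\cat r\leq p$ forces
this, and necessarily $r\leq(w,B_{\beta})$. By the Prikry property and the
choice of $B_{\beta}$, there is a direct extension $x'$ of $x$ such that
$x'\cat\beta\cat(w,B_{\beta})$ decides ``$\dot t(\beta)=\gamma$''. This
condition and $q$ have the common extension $x'\cat\beta\cat r$. So the
decision is positive, and $\gamma<t'(\beta)$.
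\end{proof}

Identify $({}^{<\kappa}\mu)^{V_{1}}$, which has size $\mu$, with $\mu$. For
$\alpha<\mu^{+}$ and $\beta\in D$ define
$f_{\alpha}(\beta)=X_{\alpha}\res\beta$.

\begin{lem}\label{lem:C}
Let $S\in V_{1}$ be a subset of $\mu^{+}$ of size $\mu^{+}$. In $V_{2}$ there
are one to one maps $z_{\beta}:\beta^{+}\to\mu$, for $\beta\in D$, such that
for every $t\in\prod_{\beta\in D}\beta^{+}$ some $\alpha\in S$ satisfies
$f_{\alpha}(\beta)\in z_{\beta}''[t(\beta),\beta^{+})$ for almost all
$\beta\in D$.
\end{lem}

\begin{proof}
In $V_{1}$ take $I\subseteq S$ from Lemma~\ref{lem:chang}. Choose a one to one
$d:\kappa\to\mu$ whose range includes $\Rng(X_{\alpha})$ for all $\alpha\in I$.
The functions $u_{\alpha}=d^{-1}\circ X_{\alpha}\in{}^{\kappa}\kappa$, for
$\alpha\in I$, are distinct. Still in $V_{1}$, fix bijections
$m_{\beta}:\beta^{+}\to{}^{\beta}\beta$ for the infinite cardinals
$\beta<\kappa$, and put $z_{\beta}(\gamma)=d\circ m_{\beta}(\gamma)$.

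Given $t$, take $t'$ from Lemma~\ref{lem:radin}(3). In the ultrapower of
$V_{1}$ by $U$, the function $\beta\mapsto m_{\beta}$ represents a bijection
$m:\kappa^{+}\to{}^{\kappa}\kappa$, and $t'$ represents some
$\gamma<\kappa^{+}$. Since $|I|=\kappa^{+}$, there is $\alpha\in I$ with
$u_{\alpha}\in m''[\gamma,\kappa^{+})$. Now $u_{\alpha}$ is represented by
$\beta\mapsto u_{\alpha}\res\beta$. So
$\{\beta\mid u_{\alpha}\res\beta\in m_{\beta}''[t'(\beta),\beta^{+})\}\in U$,
and we finish by Lemma~\ref{lem:radin}(2).
\end{proof}

\subsection{Building an Obstruction}

Work in $V_{2}$, with $\Omega$ as in Definition~\ref{def:obs}. For
$\alpha<\kappa$ let $\alpha^{*}$ be the least element of $\Omega$ above
$\alpha$. It is in $D$, so it is inaccessible.

\begin{defn}
A condition in $\bS$ is a pair
$p=(\langle e_{\theta}^{p}\mid\theta\in\Omega\rangle,s^{p})$ such that:
\begin{enumerate}
\item $e_{\theta}^{p}$ is a function from an ordinal below $\theta^{+}$ to $2$,
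and $(e_{\theta}^{p})^{-1}\{1\}$ is nonstationary in every
$\delta\leq\dom(e_{\theta}^{p})$ of uncountable cofinality.
\item $s^{p}$ is a partial function on $\Omega$ with
$s^{p}(\theta)<\theta^{+}$, and its domain is nonstationary in every
inaccessible $\alpha\leq\kappa$.
\end{enumerate}
We put $q\leq p$ if $e_{\theta}^{q}\supseteq e_{\theta}^{p}$ for all $\theta$,
$s^{q}\supseteq s^{p}$, and $s^{q}(\theta)\geq\dom(e_{\theta}^{p})$ for all
$\theta\in\dom(s^{q})\setminus\dom(s^{p})$.
\end{defn}

For every $\beta$ we have $\bS\cong\bS_{<\beta}\times\bS_{\geq\beta}$. By GCH,
$|\bS_{<\alpha+1}|\leq|\alpha|^{+}$ for infinite $\alpha$, and
$|\bS|=\kappa^{+}$.

In descending sequences we treat limit steps by the following rule. Take the
union of the $s$-parts and the coordinatewise union of the $e$-parts. Then
append $0$ to each $e_{\theta}$ which was not eventually constant. If the rule
is followed at all limits, then the limit points of the earlier lengths of
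$e_{\theta}$ form a closed set on which $e_{\theta}$ is $0$. So the result is a
condition and a lower bound, provided that each $e_{\theta}$ has changed at
most $\theta$ times and the domain of $s$ satisfies (2). In
$\bS_{\geq\beta}$ both provisos hold for sequences of length at most
$\min(\Omega\setminus\beta)$.

Say that $q$ \emph{reduces} a dense open set $O\subseteq\bS$ \emph{to} $\beta$
if $\{r\in\bS_{<\beta}\mid(r,q_{\geq\beta})\in O\}$ is dense in $\bS_{<\beta}$.
Running through the pairs $(r,O)$, we get:
\begin{itemize}
\item[$(*)$] If $\rho$ is an infinite cardinal and
$|\bS_{<\beta}|\leq\rho\leq\min(\Omega\setminus\beta)$, then any $\rho$ dense
open sets can be reduced to $\beta$ by extending only the
$\bS_{\geq\beta}$-part of a condition.
\end{itemize}

Next comes a fusion argument of the kind used by Friedman and Magidor
\cite{FrM} for nonstationary supports. See also \cite{Kaplan} for products.

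\begin{lem}\label{lem:fusion}
Let $\rho\leq\kappa$ be an inaccessible limit point of $\Omega$, let
$\langle O_{\xi}\mid\xi<\rho\rangle$ be dense open, and let $p\in\bS$. There
are $q\leq p$ and a club $c\subseteq\rho$ such that $q$ reduces $O_{\xi}$ to
$\alpha+1$ whenever $\alpha\in c$ and $\xi<\alpha^{*}$.
\end{lem}

\begin{proof}
We build a descending sequence $\langle p_{i}\mid i\leq\rho\rangle$ with
$p_{0}=p$. Along with it we choose clubs $c_{i}\subseteq\rho$ disjoint from
$\dom(s^{p_{i}})$, and an increasing continuous sequence
$\langle\alpha_{i}\mid i<\rho\rangle$ in $\rho$ with
$\alpha_{i}\in\bigcap_{i'<i}c_{i'}$. Put $\alpha_{\rho}=\rho$. By $(*)$, let
$p_{i+1}$ agree with $p_{i}$ on the coordinates $\leq\alpha_{i}$ and reduce
$O_{\xi}$ to $\alpha_{i}+1$ for all $\xi<\alpha_{i}^{*}$. At limits follow the
rule.

Let us check the provisos at a limit $i\leq\rho$. The coordinate $\theta$ does
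not change after step $\theta$, which gives the first one. For the second, let
$\alpha$ be inaccessible. If $\alpha<\alpha_{i}$, then the domain of $s$ below
$\alpha$ was fixed at an earlier step. If $\alpha>\alpha_{i}$, it is a union of
fewer than $\alpha$ nonstationary sets. If $\alpha=\alpha_{i}$, it misses the
club $\{\alpha_{i'}\mid i'<i\text{ is a limit}\}$. Indeed, such an
$\alpha_{i'}$ lies in all earlier clubs, so it is not in $\dom(s^{p_{i'}})$,
and it is never added later.

Take $q=p_{\rho}$ and $c=\{\alpha_{i}\mid i<\rho\}$.
\end{proof}

Let $K\subseteq\bS$ be generic over $V_{2}$, and let $V=V_{2}[K]$.

\begin{lem}\label{lem:strong}
$V$ has the same cofinalities as $V_{2}$, it satisfies GCH, and $\kappa$ is
strong in $V$.
\end{lem}

\begin{proof}
Let $\rho$ be regular in $V_{2}$. If $\rho$ is not a limit point of $\Omega$,
then $|\bS_{<\rho}|\leq\rho$, and either $(*)$ applies with $\beta=\rho$ or
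$\bS_{\geq\rho}$ is trivial. Otherwise Lemma~\ref{lem:fusion} applies. In both
cases every $\rho$-sequence of ordinals in $V$ has a name made of $\rho$
antichains of $\bS_{<\rho}$, each of size at most $\rho$. Such a sequence is
covered by a set of size $\rho$ in $V_{2}$, so cofinalities are preserved.
Since $|\bS_{<\rho}|\leq\rho^{+}$, counting these names gives
$2^{\rho}=\rho^{+}$. For singular $\rho$ the covering then gives
$2^{\rho}=\rho^{\cof(\rho)}\leq\rho^{+}\cdot2^{\cof(\rho)}=\rho^{+}$.

Let $j:V_{2}\to M$ and $\nu$ be as in Lemma~\ref{lem:radin}(1). In $M$ we have
$\kappa\notin j(\Omega)$ and $\kappa^{*}\geq\nu$. So
$j(\bS)_{<\kappa+1}=\bS$ and $j(p)=(p,j(p)_{\geq\kappa+1})$. Every dense open
subset of $j(\bS)$ in $M$ has the form $O=j(\vec O)_{a}$, where $a<\nu$ and
$\vec O$ is a $\kappa$-sequence of dense open sets. Choose $q\in K$ and $c$ as
in Lemma~\ref{lem:fusion} for $\vec O$. Since $\kappa\in j(c)$, the condition
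$j(q)$ reduces $O$ to $\kappa+1$. So there is $r\leq q$ in $K$ with
$(r,j(q)_{\geq\kappa+1})\in O$, and then $j(r)\in O$.

Thus $j''K$ generates an $M$-generic filter, and $j$ lifts to $V$. The new
target model contains $K$ and $(V_{2})_{\nu}$, so it includes $V_{\nu}$.
\end{proof}

\begin{lem}\label{lem:obs}
There is an obstruction in $V$.
\end{lem}

\begin{proof}
In $V_{2}$, any $\kappa$ members of $\prod_{\theta\in\Omega}\theta^{+}$ have a
$<^{*}$-bound, and the product has size $\kappa^{+}$. So it has a continuous
$<^{*}$-increasing cofinal sequence
$\langle t_{\zeta}\mid\zeta<\kappa^{+}\rangle\in V_{2}$. We check that
$(C,\vec t\,)$ is an obstruction in $V$.

(A) Let $E_{\theta}=\bigcup_{p\in K}(e_{\theta}^{p})^{-1}\{1\}$. These sets do
not reflect, by the definition of $\bS$. Let $p_{0}$ force that $\dot c$ is a
club in $\kappa^{+}$. Choose $p_{0}\geq p_{1}\geq\cdots$ and
$\zeta_{0}<\zeta_{1}<\cdots$ such that $p_{n+1}\Vdash\zeta_{n}\in\dot c$ and
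\[
l_{n}<^{*}t_{\zeta_{n}}\leq l_{n+1},\qquad\text{where }
l_{n}(\theta)=\dom(e_{\theta}^{p_{n}}).
\]
For $\zeta=\sup_{n}\zeta_{n}$ we get $t_{\zeta}=^{*}\sup_{n}l_{n}$. Take the
union of the $p_{n}$ and append $1$ to every $e_{\theta}$. This is a condition,
and it forces $\zeta\in\dot c\cap\dot E$.

(B) Let $s=\bigcup_{p\in K}s^{p}$, which is total by density. Given $\zeta$,
some $p\in K$ has $\dom(e_{\theta}^{p})>t_{\zeta}(\theta)$ for all $\theta$.
Then $s(\theta)>t_{\zeta}(\theta)$ outside the nonstationary set
$\dom(s^{p})$.

(C) The forcing from $V_{1}$ to $V$ has size less than $\mu$. So every $S\in V$
of size $\mu^{+}$ has a subset of that size in $V_{1}$. Apply
Lemma~\ref{lem:C} to this subset and to the functions
$t_{\zeta}\res D\in V_{2}$.
\end{proof}

\subsection{Main Lemma}

\begin{lem}\label{lem:mainneg}
Suppose that $V$ satisfies GCH and has an obstruction at $\kappa$. Let $V^{*}$
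be a $\kappa^{+}$-c.c.\ extension of $V$ with the same cofinalities and the
same $\omega$-sequences of ordinals. If $\kappa$ is measurable in $V^{*}$, then
$2^{\kappa}<\kappa^{+\kappa}$ there.
\end{lem}

\begin{proof}
Work in $V^{*}$. Let $j:V^{*}\to M^{*}$ be the ultrapower by a normal measure
on $\kappa$, and let $M=\bigcup_{\alpha}j(V_{\alpha})$. Then
$j\res V:V\to M$ is elementary, and $M$ and $M^{*}$ have the same cofinalities
and the same $\omega$-sequences of ordinals. Since $M^{*}$ is closed under
$\kappa$-sequences, $\cof(j(\kappa))>\kappa$, and every $\omega$-sequence of
ordinals is in $M$. Successors of members of $j(\Omega)$ are computed in $M$,
or equivalently in $M^{*}$. Let $\Phi=({}^{\kappa}\kappa)^{V}$.

\medskip\noindent\emph{Step 1. If $\theta\in j(\Omega)\setminus\kappa$, then
$\sup_{\zeta<\kappa^{+}}j(t_{\zeta})(\theta)=\theta^{+}$.}

The map $\zeta\mapsto j(t_{\zeta})(\theta)$ is strictly increasing, and it is
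continuous at points of cofinality $\omega$. So its supremum $\delta$ has
cofinality $\kappa^{+}$. The set $E$ is still stationary, by the chain
condition. Hence its image under this map meets every club in $\delta$. The
image is included in $j(\vec E)_{\theta}$, where
$\vec E=\langle E_{\theta'}\mid\theta'\in\Omega\rangle$. By (A) in $M$, this is
impossible if $\delta<\theta^{+}$.

\medskip\noindent\emph{Step 2. For some $a<j(\kappa)$ the set
$\{j(\phi)(a)\mid\phi\in\Phi\}$ is cofinal in $j(\kappa)$.}

Otherwise choose $\kappa=a_{0}<a_{1}<\cdots<j(\kappa)$ with
$a_{n+1}>j(\phi)(a_{n})$ for all $\phi\in\Phi$. Let $\theta=\sup_{n}a_{n}$.
Then $\theta\in j(c)$ for every club $c\subseteq\kappa$ of $V$. In particular
$\theta\in j(C)$. As $\theta$ has cofinality $\omega$ in $M$, it is in
$j(\Omega)$. Now (B) gives $j(t_{\zeta})(\theta)<j(s)(\theta)<\theta^{+}$ for
all $\zeta$, contrary to Step 1.

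\medskip
For $b<j(\kappa)$ let
$\Hull(b)=\{j(f)(\vec a)\mid f\in V,\ \vec a\in[b]^{<\omega}\}$. This is an
elementary submodel of $M$. Call $b$ a \emph{generator} if
$b\notin\Hull(b)$.

\medskip\noindent\emph{Step 3. The generators are bounded in $j(\kappa)$.}

Suppose not, and take $a$ from Step 2. Choose generators
$b_{n}>\max(a,\kappa)$ and functions $\phi_{n}:\kappa\to C$ in $V$ such that
$b_{n}<j(\phi_{n})(a)<b_{n+1}$. The sequence
$\langle\phi_{n}\mid n<\omega\rangle$ is in $V$. So
\[
\theta=\sup_{n}b_{n}=j(\sup_{n}\phi_{n})(a)
\]
belongs to $\Hull(\theta)$, and as before $\theta\in j(\Omega)$. Since
$\theta+1\subseteq\Hull(\theta)$, the set $\Hull(\theta)\cap\theta^{+}$ is an
ordinal. It contains every $j(t_{\zeta})(\theta)$, so by Step 1 it is
$\theta^{+}$. By GCH in $M$, the model $\Hull(\theta)$ therefore contains all
$\omega$-sequences in $\theta$. In particular
$\langle b_{n}\mid n<\omega\rangle\in\Hull(b_{m})$ for some $m$. But then
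$b_{m}\in\Hull(b_{m})$, a contradiction.

\medskip\noindent\emph{Step 4. $2^{\kappa}<\mu$, where
$\mu=\kappa^{+\kappa}$.}

Suppose that $\langle r_{x}\mid x<\mu\rangle$ are distinct subsets of $\kappa$,
and let $\langle h_{x}\mid x<j(\mu)\rangle$ be the image of this sequence under
$j$. Fix $b\in j(D)$ above $\kappa$ and above all generators. By induction on
the ordinals below $j(\kappa)$ we have $j(\kappa)\subseteq\Hull(b)$. As $b$ is
a cardinal of $M$, it is closed under pairing. So
$j(\kappa)=\bigcup_{\phi\in\Phi}j(\phi)''b$.

Let $\sigma\in V^{*}$ map $\kappa$ onto the set of bounded subsets of $\kappa$.
For $\phi\in\Phi$ put
\[
T(\phi)=j(\sigma\circ\phi)''b .
\]
This is a set in $M^{*}$, of size at most $b$ there. Every bounded subset of
$j(\kappa)$ in $M^{*}$ belongs to some $T(\phi)$. Moreover, if
$\langle\phi_{i}\mid i<\kappa\rangle\in V$, then
$\bigcup_{i<\kappa}T(\phi_{i})\subseteq T(\phi)$ for the function
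$\phi(\langle i,\xi\rangle)=\phi_{i}(\xi)$.

By Step 2 there is a cofinal set $\{\eta_{\zeta}\mid\zeta<\kappa^{+}\}$ in
$j(\kappa)$. Let $x_{\alpha}=j(f_{\alpha})(b)$, with $f_{\alpha}$ as in (C). For
each $\alpha<\mu^{+}$ and $\zeta<\kappa^{+}$, some $\phi$ satisfies
$h_{x_{\alpha}}\cap\eta_{\zeta}\in T(\phi)$. By the $\kappa^{+}$-c.c., there is
a function in $V$ which gives, for each pair $(\alpha,\zeta)$, a list of
$\kappa$ candidates containing such a $\phi$. Merging each list as above, we
get a matrix
$\langle\phi_{\alpha,\zeta}\mid\alpha<\mu^{+},\zeta<\kappa^{+}\rangle$
\emph{in $V$} with
$h_{x_{\alpha}}\cap\eta_{\zeta}\in T(\phi_{\alpha,\zeta})$. In $V$ there are
only $\kappa^{++}<\mu^{+}$ possible rows. So there are a set $S\in V$ of size
$\mu^{+}$ and a single row $\langle\phi_{\zeta}\mid\zeta<\kappa^{+}\rangle$
such that
\begin{equation}\label{eq:hom}
h_{x_{\alpha}}\cap\eta_{\zeta}\in T(\phi_{\zeta})
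\qquad\text{for all }\alpha\in S\text{ and }\zeta<\kappa^{+}.
\end{equation}

Apply (C) to $S$, and let $z=j(\langle z_{\beta}\mid\beta\in D\rangle)_{b}$.
This is a one to one map from $b^{+}$ to $j(\mu)$ which belongs to $M$. By (C)
and Step 1, the set
\[
\Gamma=\{\gamma<b^{+}\mid z(\gamma)=x_{\alpha}\text{ for some }\alpha\in S\}
\]
is cofinal in $b^{+}$. In $M^{*}$ the sets $h_{z(\gamma)}$, for
$\gamma<b^{+}$, are distinct subsets of the regular cardinal
$j(\kappa)>b^{+}$. Hence for some $\zeta$ the sets
$h_{z(\gamma)}\cap\eta_{\zeta}$ are already distinct. Then
\[
\Gamma'=\{\gamma<b^{+}\mid h_{z(\gamma)}\cap\eta_{\zeta}\in T(\phi_{\zeta})\}
\]
belongs to $M^{*}$ and has size at most $b$ there. By (\ref{eq:hom}) it
includes $\Gamma$. This contradicts the regularity of $b^{+}$ in $M^{*}$.
\end{proof}

Lemmas~\ref{lem:strong}, \ref{lem:obs} and \ref{lem:mainneg} prove
Theorem~\ref{thm:neg}.

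\end{document}
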